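# Exact rates in $\mathbb{L}_r$-norm and in sup-norm for hierarchical Dirichlet mixtures

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** In the density model on $\mathbb{R}^d$, we study the Dirichlet location mixture of normals with a prior on its bandwidth. Its posterior is known to be rate-adaptive in Hellinger distance. We determine its contraction rate in every $\mathbb{L}_r$-norm, $1\le r\le\infty$. Over Hölder classes of regularity $\beta$, and up to logarithmic factors, this rate is $n^{-\kappa}$ with $\kappa=\min\{\beta/(2\beta+d),\ (\beta+d/r)/(2\beta+2d)\}$. So the posterior is minimax if and only if $r\le 2+d/\beta$, and in sup-norm it needs twice as many derivatives as a kernel estimator. The lower bound comes from a maxiset argument. It holds for every fixed prior on the bandwidth, and it extends to Pitman–Yor mixtures, to finite mixtures and to the posterior mean.

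*Key Words:* Besov spaces, Dirichlet process mixture, maxiset, posterior contraction, uniform norm.

## 1 Introduction

We observe an independent sample $X=(X_1,\dots,X_n)$ from a law $P_0$ with unknown density $f_0$ on $\mathbb{R}^d$. We estimate $f_0$ with the hierarchical model

$$f=\varphi_\sigma*P,\qquad P\sim DP(\alpha H),\qquad \sigma\sim\pi. \tag{1}$$

Here $\varphi$ is the standard normal density, $\varphi_\sigma=\sigma^{-d}\varphi(\cdot/\sigma)$, and $P$ is a Dirichlet process with mass $\alpha>0$ and base probability $H$, independent of the bandwidth $\sigma$. This model goes back to Ferguson (1973) and Lo (1984), and it is the usual Bayesian counterpart of the kernel estimator. We write $\Pi$ for the prior, $\Pi(\cdot\,|X)$ for the posterior and $\hat f_n$ for the posterior mean. A property of $(P,\sigma)$ holds *with high posterior probability* if the expectation of its posterior probability tends to 1.

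**Definition 1.** *Let $1\le r\le\infty$ and $a>0$. The maxiset $MS(\Pi,a,r)$ is the set of densities $f_0$ such that, for some $C$,*

$$\mathbb{E}\,\Pi\left(\|f-f_0\|_r>n^{-a}(\log n)^C\,\middle|\,X\right)\to0 .$$

*The posterior achieves the exponent $a$ over a class of densities if this convergence is uniform over the class, with a single $C$.*

The behaviour of (1) in Hellinger distance is well understood. After the work of Ghosal & van der Vaart (2001, 2007) and Kruijer *et al* (2010), Shen *et al* (2013) proved that a single prior achieves the minimax exponent $\beta/(2\beta+d)$ for every regularity $\beta>0$. This adaptation is the main theoretical reason for putting a prior on $\sigma$.

Less is known for $r>2$, although these norms are the ones that detect local errors such as a flattened peak. For $d=1$, Giné & Nickl (2011) obtained for several priors the exponent

$$\frac{\beta-1/2+1/r}{2\beta+1},\qquad 2\le r\le\infty, \tag{2}$$

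and conjectured that the loss is real in non-conjugate models. For the mixture (1), Scricciolo (2014) obtained nearly parametric rates at analytic densities. For densities of finite regularity, her bounds lose a power of $n$ as soon as $r>2$, and her general sup-norm bound has the exponent (2). Optimal sup-norm rates were then established for wavelet priors by Castillo (2014), Hoffmann *et al* (2015) and Naulet (2022). In the opposite direction, randomly truncated series priors can be suboptimal for local losses in the white noise model. This was shown by Arbel *et al* (2013) for the pointwise loss and by Castillo & Ročková (2021) for the sup-norm, where the exponent $\beta/(2\beta+2)$ appears in a lower bound. These arguments use an orthogonal expansion of the prior, which (1) does not have. Recent work on (1), such as Bariletto *et al* (2026), deals with the mixing measure when $f_0$ is itself a mixture. To our knowledge, it has remained open whether the hierarchical posterior adapts to Hölder regularity in $\mathbb{L}_r$ for $r>2$, and what its rate is.

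We answer both questions. The best exponent achieved over Hölder classes is

$$\kappa(\beta,r)=\min\left\{\frac{\beta}{2\beta+d},\ \frac{\beta+d/r}{2\beta+2d}\right\}. \tag{3}$$

So a polynomial loss does occur, but only for $r>2+d/\beta$. For $d=1$, the exponent (3) is strictly larger than (2) for every $r>2$. The second term of (3) has a simple interpretation. Fitting a bump of width $\delta$ and height $\delta^\beta$ increases the log-likelihood by about $n\delta^{2\beta+d}$. It also forces the bandwidth down to $\delta$ everywhere, which costs about $\delta^{-d}$ in log-prior mass. The posterior therefore ignores the bump when $\delta$ is well below $n^{-1/(2\beta+2d)}$.

Our starting point is the method that Bertin & Rivoirard (2009) used to compute maxisets of kernel estimators. They first bound the bandwidth from below by counting disjoint supports of the kernel. An inverse approximation theorem then turns accuracy at this bandwidth into regularity of the target. Theorem 1 carries out these two steps for a posterior, with the prior cost of the atoms in place of the variance. Theorems 2 and 3 deduce lower bounds from it. Theorem 4 gives the matching upper bound, by showing that a mixture whose likelihood cannot be much improved by a local change is locally close to $f_0$.

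Section 2 presents the priors (Subsection 2.1), the converse theorem (Subsection 2.2) and the rates over Hölder classes (Subsection 2.3). The proofs are in Section 3. Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

## 2 Main results

### 2.1 Mixture priors

We use a large class of priors for the lower bounds and a smaller one for the upper bound.

**Definition 2.** *The class $\mathcal{P}$ consists of the laws of $f=\varphi_\sigma*P$ with $P=\sum_{j\ge1}p_j\delta_{\theta_j}$. The probability vector $(p_j)$, the atoms $(\theta_j)$ and $\sigma$ are independent, the $\theta_j$ are i.i.d. with law $H$, and $\sigma$ has law $\pi$ on $(0,\infty)$. These laws do not depend on $n$, and*

$(A_1)$ *$\Pi(\max_jp_j\ge1-\varepsilon)\ge c\,\varepsilon^C$ for $0<\varepsilon<1$.*

*The class $\mathcal{D}$ consists of the priors (1) such that*

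$(A_2)$ *$H$ has a density bounded below by $c\exp(-C|\theta|^C)$,*

$(A_3)$ *$\pi([s/2,s])\ge\exp(-Cs^{-d}\log^C(e/s))$ for $0<s\le1$.*

The class $\mathcal{P}$ puts no restriction on $H$ or $\pi$. The law of the first stick-breaking weight shows that $(A_1)$ holds for the Dirichlet process, with fixed or random $\alpha$, and for the Pitman–Yor process. In particular $\mathcal{D}\subset\mathcal{P}$. It also holds for finite mixtures whose number of components equals 1 with positive probability. Condition $(A_2)$ holds for a normal base. Condition $(A_3)$ holds for gamma, inverse gamma and log-normal priors on $\sigma$, and for inverse gamma priors on $\sigma^2$ when $d\ge2$. In both classes, all components share one scalar bandwidth.

### 2.2 A converse theorem for the posterior

Let $\Psi$ be the set of Schwartz functions whose Fourier transform has compact support in $\mathbb{R}^d\setminus\{0\}$, and set $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$. If $\psi\in\Psi$ and $\hat\psi>0$ on $\{1/2\le|\omega|\le2\}$, the Besov space $\mathcal{B}^\gamma_{r,\infty}$, $\gamma>0$, is the set of $g\in\mathbb{L}_r$ such that $\|\psi_\delta*g\|_r=O(\delta^\gamma)$ as $\delta\to0$. We also set

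$$\Lambda_n(f)=\prod_{i=1}^n\frac{f(X_i)}{f_0(X_i)},\qquad Z_n=\int\Lambda_n\,d\Pi .$$

We allow $f_0$ to depend on $n$, and we consider two conditions.

$(A_4)$ *$\sup_n\|f_0\|_\infty<\infty$. Moreover, either $P$ is a Dirichlet process, or $f_0$ converges in $\mathbb{L}_1$ to the density of a law different from $H$.*

$(A_5)$ *$\mathbb{P}(Z_n\ge e^{-U_n})\to1$, where $\log^2n\le U_n\le n/\log^2n$ for $n$ large.*

**Theorem 1.** *Let $\Pi\in\mathcal{P}$, $1\le r\le\infty$ and $\psi\in\Psi$. Assume $(A_4)$ and $(A_5)$, and set $\delta_n=U_n^{-1/d}/\log n$. With high posterior probability,*

$$\sup_{\delta_n/2\le\delta\le\delta_n}\|\psi_\delta*f_0\|_r\le\|\psi\|_1\|f-f_0\|_r+e^{-c\log^2n}. \tag{4}$$

*With probability tending to 1, (4) also holds for $f=\hat f_n$. In particular, if $f_0$ is fixed and $U_n=n^u$ with $0<u<1$, then*

$$f_0\in MS(\Pi,a,r)\quad\Longrightarrow\quad f_0\in\mathcal{B}^\gamma_{r,\infty}\ \text{ for all }0<\gamma<ad/u .$$

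Thus, the better the prior fits $f_0$ in the sense of the likelihood, the more regularity is needed to reach a given rate. The theorem rests on two facts. The first is that a mixture has almost no oscillations below its bandwidth.

**Lemma 1.** *Let $\psi\in\Psi$. For any probability $P$ and $0<\delta\le\min(\sigma,1)$,*

$$\|\psi_\delta*\varphi_\sigma*P\|_r\le C\delta^{-d}e^{-c\sigma^2/\delta^2}.$$

The second is that the posterior bandwidth cannot be small.

**Proposition 1.** *Let $\Pi\in\mathcal{P}$. Under $(A_4)$ and $(A_5)$, with probability tending to 1,*

$$\Pi\left(\sigma\le c\,U_n^{-1/d}\,\middle|\,X\right)\le e^{-U_n/2}.$$

### 2.3 Exact rates over Hölder classes

#### 2.3.1 Functional classes

As in Kruijer *et al* (2010), we impose regularity on the log-density.

**Definition 3.** *Let $\beta>0$ and $L\ge1$, and let $k_0$ be the largest integer strictly smaller than $\beta$. The class $\Sigma(\beta,L)$ consists of the densities $e^{-V}$ such that $V$ is of class $C^{k_0}$, $V(x)\ge(1+|x|)^{1/L}/L-L$, and*

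$$|\partial^jV(x)|\le L(1+|x|)^L\quad\text{for }|j|\le k_0,$$

$$|\partial^jV(x)-\partial^jV(y)|\le L(1+|x|)^L|x-y|^{\beta-k_0}\quad\text{for }|j|=k_0,\ |x-y|\le1 .$$

*We set $\Sigma(\beta)=\bigcup_L\Sigma(\beta,L)$.*

For $L$ large, the minimax rate over $\Sigma(\beta,L)$ in $\mathbb{L}_r$ is $n^{-\beta/(2\beta+d)}$, up to logarithmic factors. Kernel estimators attain it, and the classical lower bound by perturbations on a cube applies (Ibragimov & Hasminskii (1981), Tsybakov (2009)).

**Definition 4.** *A cusp of order $\beta$ is a density proportional to $e^{-V}$, where $V$ is smooth and positive on $\mathbb{R}^d\setminus\{0\}$, is positively homogeneous of degree $\beta$, and is not a polynomial.*

By homogeneity, a cusp of order $\beta$ belongs to $\Sigma(\beta)$. The choice $V(x)=2|x|^\beta+x_1|x|^{\beta-1}$ gives a cusp for every $\beta$ and $d$.

#### 2.3.2 Lower bounds

The first result shows that no fixed prior on the bandwidth avoids the second term of (3).

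**Theorem 2.** *Let $\Pi\in\mathcal{P}$, $\beta>0$ and $1\le r\le\infty$. There exist $L$ and a sequence of true densities $f_0=f_{0,n}\in\Sigma(\beta,L)$ such that, with high posterior probability,*

$$\|f-f_0\|_r\ge n^{-\frac{\beta+d/r}{2\beta+2d}}(\log n)^{-C}. \tag{5}$$

*With probability tending to 1, (5) also holds for $f=\hat f_n$.*

For Dirichlet mixtures, one fixed density is enough.

**Theorem 3.** *If $\Pi\in\mathcal{D}$, both conclusions of Theorem 2 hold at every cusp $f_0$ of order $\beta$.*

#### 2.3.3 Upper bound and consequences

**Theorem 4.** *Let $\Pi\in\mathcal{D}$. For all $\beta>0$, $L\ge1$ and $1\le r\le\infty$, the posterior achieves the exponent $\kappa(\beta,r)$ in $\mathbb{L}_r$ over $\Sigma(\beta,L)$.*

A posterior cannot beat the minimax rate, because the centre of a nearly smallest ball of posterior mass $3/4$ is an estimator with the same rate (Ghosal *et al* (2000)). Theorems 2, 3 and 4 therefore give the following result.

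**Corollary 1.** *Let $\Pi\in\mathcal{D}$ and $\beta,\gamma>0$.*

1. *For $L$ large, $\kappa(\beta,r)$ is the largest exponent achieved in $\mathbb{L}_r$ over $\Sigma(\beta,L)$. It equals the minimax exponent if and only if $r\le2+d/\beta$.*
2. *The inclusion $\Sigma(\gamma)\subset MS\left(\Pi,\frac{\beta}{2\beta+d},\infty\right)$ holds if and only if $\gamma\ge2\beta$.*

For kernel estimators, the condition corresponding to the second statement is $\gamma\ge\beta$. As an example, the Laplace density $e^{-|x|}/2$ is a cusp of order 1. The posterior converges to it in sup-norm at the rate $n^{-1/4}$ and no faster, up to logarithms, whereas a kernel estimator attains $(\log n/n)^{1/3}$. We do not identify the optimal powers of the logarithm.

## 3 Proofs

In this section $n$ is large, and $\mathbb{P}_n$ is the empirical measure. We use the relative deviation inequality of Vapnik and Chervonenkis (Boucheron *et al* (2005), Theorem 5.1, with Sauer's lemma). For a class $\mathcal{C}$ of sets with VC dimension $v\ge1$, it gives, with probability at least $1-1/n$,

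$$\sup_{B\in\mathcal{C}}\left|\sqrt{\mathbb{P}_n(B)}-\sqrt{P_0(B)}\right|\le C\sqrt{\frac{v\log n}{n}}, \tag{6}$$

where $C$ is universal. The standard properties of the Dirichlet process that we need are in Ghosal & van der Vaart (2017), Chapter 4.

### 3.1 Proof of Lemma 1

By Young's inequality and scaling, the norm is at most $\delta^{-d(1-1/r)}\|\psi*\varphi_T\|_r$ with $T=\sigma/\delta\ge1$. The Fourier transform of $\psi*\varphi_T$ is $\hat\psi(\omega)e^{-T^2|\omega|^2/2}$. The support of $\hat\psi$ is compact and avoids 0, so every Schwartz seminorm of this function is $O(e^{-cT^2})$. The result follows.

### 3.2 Proof of Proposition 1

We use the familiar principle that sets of very small prior mass have small posterior mass, which Castillo (2008) applied to lower bounds. Let $k=\lceil C_0U_n\rceil$ and $s=c_0k^{-1/d}$, where $C_0$ is large and $c_0$ is small. Call an atom *heavy* if $p_j>1/k$, and *light* otherwise. There are at most $k$ heavy atoms.

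Assume first the second alternative of $(A_4)$. There exist a Lipschitz function $\chi:\mathbb{R}^d\to[0,1]$ and $\varepsilon>0$ such that $\int\chi f_0\ge\int\chi\,dH+5\varepsilon$ for $n$ large. Let $\eta=\varepsilon\int_{[-1,1]^d}\varphi$. Let $\Omega$ be the event on which $\int\chi\,d\mathbb{P}_n\ge\int\chi\,dH+4\varepsilon$ and every cube $\theta+[-s,s]^d$ has empirical mass at most $\eta/(2k)$. By (6), these masses are at most $2\|f_0\|_\infty(2s)^d+C\log n/n$. Since $k=o(n/\log n)$, we have $\mathbb{P}(\Omega)\to1$ if $c_0$ is small.

For $f=\varphi_\sigma*P$ with $\sigma\le s$, let $\mathbb{P}_f$ be the law of a sample from $f$. There are three cases.

- The heavy atoms have total weight at least $\varepsilon$. The union $W$ of the cubes centred at these atoms satisfies $\int_Wf\ge\eta$, while $\mathbb{P}_n(W)\le\eta/2$ on $\Omega$. Hoeffding's inequality gives $\mathbb{P}_f(\Omega)\le e^{-cn}$.
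- Their total weight is less than $\varepsilon$, and $\sum_{\rm light}p_j\chi(\theta_j)\le\int\chi\,dH+\varepsilon$. Then $\int\chi f\le\int\chi\,dP+Cs\le\int\chi\,dH+3\varepsilon$, and again $\mathbb{P}_f(\Omega)\le e^{-cn}$.
- Otherwise, the sum over light atoms exceeds $\int\chi\,dH+\varepsilon$. Since $\sum_{\rm light}p_j^2\le1/k$, Hoeffding's inequality given the weights bounds the prior probability of this case by $e^{-2\varepsilon^2k}\le e^{-2U_n}$.

If $P$ is a Dirichlet process, we take $\varepsilon=1/2$ and drop the condition on $\chi$ from $\Omega$. The first case is unchanged. Outside it, the first $\lfloor k/4\rfloor$ stick-breaking weights have sum at most $3/4$. By Markov's inequality for the remaining weight, this has prior probability at most $4(\alpha/(1+\alpha))^{\lfloor k/4\rfloor}\le e^{-2U_n}$.

In both situations, Fubini's theorem gives

$$\mathbb{E}\left[\mathbf{1}_\Omega\int_{\sigma\le s}\Lambda_n\,d\Pi\right]\le\int_{\sigma\le s}\mathbb{P}_f(\Omega)\,d\Pi\le e^{-cn}+e^{-2U_n}\le2e^{-2U_n}.$$

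Markov's inequality and $(A_5)$ complete the proof.

### 3.3 Proof of Theorem 1

Let $\delta\in[\delta_n/2,\delta_n]$, so that $\delta^{-d}\le Cn(\log n)^d$. If $\sigma>cU_n^{-1/d}$, then $\sigma/\delta\ge c\log n$, and Lemma 1 gives $\|\psi_\delta*f\|_r\le e^{-c\log^2n}$. Since $\|\psi_\delta*(f-f_0)\|_r\le\|\psi\|_1\|f-f_0\|_r$, Proposition 1 yields (4).

Every density satisfies $\|\psi_\delta*f\|_r\le C\delta^{-d}$. So, on the event of Proposition 1,

$$\|\psi_\delta*\hat f_n\|_r\le e^{-c\log^2n}+C\delta^{-d}e^{-U_n/2},$$

which gives (4) for $\hat f_n$.

Finally, let $f_0\in MS(\Pi,a,r)$ and $U_n=n^u$. The left side of (4) is deterministic, so it is $O(n^{-a}(\log n)^C)=O(\delta_n^\gamma)$ for $\gamma<ad/u$. The intervals $[\delta_n/2,\delta_n]$ cover all small positive $\delta$. Hence $f_0\in\mathcal{B}^\gamma_{r,\infty}$.

### 3.4 Proof of Theorem 2

We begin with a remark. If a continuous function $\xi$ of polynomial growth is not a polynomial, its Fourier transform is not supported by $\{0\}$. Therefore

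$$\psi*\xi(0)\ne0\quad\text{for some }\psi\in\Psi. \tag{7}$$

By differentiation of measures, for $H\otimes\pi$-almost every $(\theta_0,\sigma_0)$, the ball of radius $\varepsilon\le1$ around this point has mass at least $c\varepsilon^{d+1}$. We choose such a point so that $g_0=\varphi_{\sigma_0}(\cdot-\theta_0)$ is not a density of $H$. This excludes at most one point, of measure zero.

Take $U_n=n^{d/(2\beta+2d)}$, $\delta=\delta_n$, and a nonzero odd smooth function $\xi$ with compact support. Set

$$f_0(x)=g_0(x)\left(1+\delta^\beta\xi\left(\frac{x-\theta_0}{\delta}\right)\right).$$

This is a density by symmetry. The derivatives of order $j$ of $\log(f_0/g_0)$ are $O(\delta^{\beta-j})$. So $f_0\in\Sigma(\beta,L)$ for a fixed $L$, and $(A_4)$ holds.

Let us check $(A_5)$. With prior probability at least $n^{-C}$, some weight $p_j$ is at least $1-n^{-2}$ and $(\theta_j,\sigma)$ is within $n^{-2}$ of $(\theta_0,\sigma_0)$. For these parameters, $\prod_i(f/g_0)(X_i)\ge1/2$ as soon as $\max_i|X_i|\le\log n$, an event whose probability tends to 1. The mean and the variance of $\sum_i\log(f_0/g_0)(X_i)$ are at most $Cn\delta^{2\beta+d}=o(U_n)$. By Chebyshev's inequality, $Z_n\ge n^{-C}e^{-U_n/2}\ge e^{-U_n}$ with probability tending to 1.

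Choose $\psi$ as in (7). By Lemma 1 applied to $g_0$, uniformly in $|y|\le1$,

$$\psi_\delta*f_0(\theta_0+\delta y)=\delta^\beta\big(g_0(\theta_0)\,\psi*\xi(y)+o(1)\big).$$

Hence $\|\psi_\delta*f_0\|_r\ge c\delta^{\beta+d/r}$, and Theorem 1 gives the result.

### 3.5 Preliminary results for Dirichlet mixtures

From now on, $\Pi\in\mathcal{D}$ and $f_0\in\Sigma(\beta,L)$. The bounds are uniform over this class, except those that concern a cusp. We set

$$m=\lceil(\log n)^b\rceil,\qquad\rho=e^{-m},\qquad t=m^{-2d-1}.$$

By $(A_2)$, we can fix $b\ge2L$ so large that

$$\frac{\alpha}{\alpha+n}\,\varphi_\sigma*H(x)\ge e^{-\sqrt m}\min(1,\sigma^{-d})\quad\text{for all }\sigma>0,\ |x|\le(\log n)^{2L}. \tag{8}$$

Note that $\rho$ is smaller than any fixed power of $1/n$.

Consider the sets $B=I\cap\{q>0\}$, where $I$ is a cube with sides parallel to the axes and $q$ is a polynomial of degree at most $m$. Their VC dimension is at most $Cm^d$. Let $\Omega_n$ be the event on which $\max_i|X_i|\le(\log n)^{2L}$ and all these sets satisfy

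$$\left|\sqrt{\mathbb{P}_n(B)}-\sqrt{P_0(B)}\right|\le\sqrt{m^{d+1}/n}. \tag{9}$$

By (6) and the tail condition, $\mathbb{P}(\Omega_n)\to1$.

We write $|G|$ for the mass of a positive measure $G$, and we set

$$\mathcal{M}_s=\{\varphi_s*G:\ |G|\le2\},\qquad\ell(g)=\sum_{i=1}^n\log g(X_i)-n\int g .$$

A mixture with bandwidth $\sigma$ is also a mixture, of the same mass, with any bandwidth $s\le\sigma$. An *$s$-cell* is a half-open cube of the grid $(s/m)\mathbb{Z}^d$.

**Lemma 2.** *Let $\mu$ be a signed measure of total variation at most 4, let $F=\varphi*\mu$, and let $I$ be a 1-cell.*

*(a) There is a polynomial $q$ of degree less than $m$ such that $|F-q|\le\rho^5$ on $I$.*

*(b) If $\mu\ge0$, then $\sup_I(F+\rho)\le2\inf_I(F+\rho)$.*

*(c) If $w$ is of class $C^m$ and $|\partial^jw|\le m^{-(2d+5)|j|}$ for $|j|\le m$, then on $I$*

$$|\varphi*(w\mu)-wF|\le t\left(\sup_I|F|+\rho^2\right).$$

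*Proof.* (a) For real $x$, the entire function $z\mapsto F(x+z)$ is bounded by $C$ on the unit polydisc. By Cauchy's inequalities, its Taylor polynomial of degree $m-1$ has error at most $C\sum_{|j|\ge m}m^{-|j|}\le C(2/m)^m\le\rho^5$ on $[-1/m,1/m]^d$.

(b) Split the integral that defines $\nabla F(x)$ at $|x-\theta|=2\sqrt m$. This gives $|\nabla F|\le2\sqrt m\,(F+\rho)$, and $I$ has diameter $\sqrt d/m$.

(c) Fix $x\in I$ and consider

$$\Phi(z)=e^{z\cdot z/2}F(x+z)=\int e^{z\cdot(\theta-x)}\varphi(x-\theta)\,d\mu(\theta).$$

As in (a), its Taylor polynomial $q$ of degree $m-1$ at 0 satisfies $\sup_{I-x}|q|\le2\sup_I|F|+\rho^5$. Markov's inequality for derivatives of polynomials gives, for $|j|<m$,

$$\left|\int(\theta-x)^j\varphi(x-\theta)\,d\mu(\theta)\right|=|\partial^jq(0)|\le(2m^3)^{|j|}\sup_{I-x}|q| .$$

Now expand $w(\theta)$ at $x$ up to order $m-1$. The remainder is at most $m^{-(2d+5)m}\exp(\sum_l|\theta_l-x_l|)$, so it contributes at most $\rho^5$ to $\varphi*(w\mu)(x)$. The constant term gives $w(x)F(x)$. The other terms contribute at most $(\exp(2d\,m^{-2d-2})-1)\sup_{I-x}|q|$. $\square$

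Let $\Gamma$ be the law of the gamma process with shape measure $\alpha H$. Under $\Gamma$, the restrictions $G_B$ of $G$ to disjoint sets $B$ are independent. Moreover $G/|G|$ has law $DP(\alpha H)$ and is independent of $|G|$. Call a cell *central* if it meets the ball $\{|\theta|\le2m\}$. The next lemma uses the moment matching method of Ghosal & van der Vaart (2001).

**Lemma 3.** *Let $1/n\le s\le1$, and let $B$ be a union of $s$-cells, $N$ of which are central. On $\Omega_n$, if a positive measure $G'$ satisfies*

$$|G'|\le4,\qquad\min_i\varphi_s*G'(X_i)\ge\sqrt\rho/2, \tag{10}$$

*then*

$$\int\exp\ell\big(\varphi_s*(G'_{B^c}+G_B)\big)\,d\Gamma(G)\ge\exp\big(\ell(\varphi_s*G')-m^C(N+1)\big). \tag{11}$$

*If moreover $s\ge2/n$, then*

$$\int e^{\ell(f)}\,d\Pi\ge\exp\big(\ell(\varphi_s*G')-m^Cs^{-d}\big). \tag{12}$$

*Proof.* Remove the mass of $G'$ from the non-central cells of $B$. Since $|X_i|\le m$, this changes $\varphi_s*G'(X_i)$ by at most $4s^{-d}e^{-m^2/2}$. On each central cell of $B$, Carathéodory's theorem lets us replace $G'$ by a measure with at most $(m+1)^d+1$ atoms in the closed cell and the same moments of degree at most $m$. By Lemma 2(a), applied to $\theta\mapsto\varphi(x-\theta)$, the further change is at most $8s^{-d}\rho^5$.

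Divide the cells into cubes of side between $\rho^2/2$ and $\rho^2$, and group the atoms accordingly. We obtain disjoint cubes $W_1,\dots,W_J\subset B$ with weights $y_1,\dots,y_J$, where $J\le m^CN$ and $\sum_jy_j\le G'(B)$. Consider the event

$$G(W_j)\in[y_j,y_j+\rho]\ \text{ for all }j,\qquad G\Big(B\setminus\bigcup_jW_j\Big)\le\rho .$$

We have $\|\nabla\varphi_s\|_\infty\le Cn^{d+1}$ and $J\le n^C$. So, on this event, $G'_{B^c}+G_B$ has mass at most $|G'|+1/n$, and its mixture is at least $\varphi_s*G'(X_i)-\rho$ at each $X_i$. By (10), the value of $\ell$ is then at least $\ell(\varphi_s*G')-2$.

By $(A_2)$, $\alpha H(W_j)\ge e^{-m^C}$. A gamma variable with shape $\eta\le\alpha$ has density at least $c\eta\min(y,1)^\alpha$ on $(0,5]$. So each of the first $J$ conditions has probability at least $e^{-m^C}$. The same is true of the last one, which is implied by $|G|\le\rho$. Independence gives (11).

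Since $y^ne^{-ny}\le e^{-n}$, we have $\ell(\varphi_\sigma*G)\le\ell(\varphi_\sigma*G/|G|)$. For each $\sigma\in[s/2,s]$, write $\varphi_s*G'$ as a mixture with bandwidth $\sigma$ and apply (11) with $B=\mathbb{R}^d$ and $N\le m^Cs^{-d}$. Integrating in $\sigma$ and using $(A_3)$ gives (12). $\square$

The first part of the next lemma is a version of the approximation result of Kruijer *et al* (2010).

**Lemma 4.** *For $1/n\le s\le1$, there is $g\in\mathcal{M}_s$ such that*

$$\|\sqrt g-\sqrt{f_0}\|_\infty+\|\sqrt g-\sqrt{f_0}\|_2\le m^Cs^\beta .$$

*If $f_0$ is a cusp of order $\beta$, then also $\|\sqrt g-\sqrt{f_0}\|_2\le m^Cs^{\beta+d/2}$.*

*Proof.* Let $C_0$ be a large constant. If $s\ge m^{-C_0}$, take $g=0$. Assume now that $s<m^{-C_0}$, and set $R_0=m^{2L}$. For $C_0$ large enough, $|\log f_0(x)-\log f_0(y)|\le1/m$ whenever $|x|\le3R_0$ and $|x-y|\le ms$.

Fix an integer $k>\beta+d/2$. Choose a bounded kernel $K$ supported in the unit ball, with integral 1, such that $\varphi*K$ has vanishing moments of orders 1 to $k$. This amounts to solving a triangular system for the moments of $K$. On $\{|x|\le3R_0\}$ we have $0\le K_s*f_0\le2f_0$. Let $Q$ be the measure with density $K_s*f_0$ on this ball, and let $g=\varphi_s*Q\in\mathcal{M}_s$.

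On $\{|x|>2R_0\}$, the tail condition and $g\le2\varphi_s*f_0$ show that the supremum and the integral of $g+f_0$ are at most $C\rho$.

Let $|x|\le2R_0$. Then $|g(x)-(\varphi*K)_s*f_0(x)|\le\rho$. On the ball of radius $ms$ around $x$, the function $f_0$ differs from its Taylor polynomial of degree $k_0$ by at most $m^Cs^\beta f_0(x)$. The kernel $(\varphi*K)_s$ reproduces this polynomial, and its tail outside the ball contributes at most $\rho$. So

$$|g(x)-f_0(x)|\le m^Cs^\beta f_0(x)+2\rho. \tag{13}$$

For $y,z\ge0$, the inequality $|g-f_0|\le y\sqrt{f_0}+z^2$ implies $|\sqrt g-\sqrt{f_0}|\le y+z$. This proves the first claim.

For a cusp and $2ms\le|x|\le2R_0$, the derivatives of order $k$ of $f_0$ are at most $m^C|x|^{\beta-k}f_0(x)$ on the same ball. Using the Taylor polynomial of degree $k-1$, we can replace $s^\beta$ by $s^k|x|^{\beta-k}$ in (13). The second claim follows from $\int\min(s^\beta,s^k|x|^{\beta-k})^2dx\le Cs^{2\beta+d}$. $\square$

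**Lemma 5.** *Let $2/n\le s\le1$ and $g\in\mathcal{M}_s$ be deterministic. With probability tending to 1,*

$$Z_n\ge\exp\left(-m^C\left(s^{-d}+n\|\sqrt g-\sqrt{f_0}\|_2^2\right)\right).$$

*Proof.* The function $g_1=g+\rho^{1/3}\varphi_m$ is a mixture with bandwidth $s$, and its mixing measure satisfies (10) on $\Omega_n$. Set $\eta=\|\sqrt{g_1}-\sqrt{f_0}\|_2\le\|\sqrt g-\sqrt{f_0}\|_2+\rho^{1/6}$ and $Y_i=\sqrt{g_1/f_0}\,(X_i)$. Then $\mathbb{E}(Y_i-1)^2=\eta^2$ and $2\mathbb{E}(Y_i-1)=\int g_1-1-\eta^2$.

On $\Omega_n$ we have $Y_i\ge\rho$, and $\log y\ge y-1-4m(y-1)^2$ for $y\ge\rho$. Hence

$$\ell(g_1)-\ell(f_0)\ge2\sum_i(Y_i-\mathbb{E}Y_i)-n\eta^2-8m\sum_i(Y_i-1)^2 .$$

By the inequalities of Chebyshev and Markov, the right side exceeds $-m^3(1+n\eta^2)$ with probability tending to 1. Since $Z_n=e^{-\ell(f_0)}\int e^{\ell(f)}d\Pi$, the result follows from (12). $\square$

### 3.6 Proof of Theorem 3

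Take $s=n^{-1/(2\beta+2d)}$, so that $ns^{2\beta+d}=s^{-d}$. By Lemmas 4 and 5, $(A_5)$ holds with $U_n=m^Cs^{-d}$.

Write $f_0=c_Ve^{-V}$, and use (7) to choose $\psi$ with $\psi*V(0)\ne0$. We have $\int\psi=0$ and $|e^{-V}-1+V|\le V^2$. By homogeneity, uniformly in $|y|\le1$,

$$\psi_\delta*f_0(\delta y)=-c_V\delta^\beta\,\psi*V(y)+O(\delta^{2\beta}).$$

So $\|\psi_\delta*f_0\|_r\ge c\delta^{\beta+d/r}$ for small $\delta$, and Theorem 1 applies.

### 3.7 Proof of Theorem 4

We measure how much the likelihood can be improved inside a set $B$ by

$$\Delta_s(G,B)=\sup\left\{\ell(\varphi_s*G')-\ell(\varphi_s*G):\ G'_{B^c}=G_{B^c},\ G'\ge G/2,\ |G'|\le4\right\}.$$

This quantity increases with $B$. Let $R=m^{2d+7}$. An *$s$-block* is a half-open cube of the grid $Rs\mathbb{Z}^d$. If $S$ is a union of blocks, $S^+$ is the union of $S$ and of the blocks that touch it.

**Proposition 2.** *Assume that $\Omega_n$ holds. Let $1/n\le s\le1$, and let $f=\varphi_s*G$ and $g=\varphi_s*Q$ belong to $\mathcal{M}_s$, with $\min_if(X_i)\ge\sqrt\rho$. Set $h=\sqrt f-\sqrt{f_0}$ and $A=\|\sqrt g-\sqrt{f_0}\|_\infty$, and let $\Delta\ge1$.*

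*(i) If $\Delta_s(G,S^+)\le\Delta$ for every single block $S$, then*

$$\|h\|_\infty\le m^C\left(A+\sqrt{\Delta/(ns^d)}\right).$$

*(ii) If $\Delta_s(G,\mathbb{R}^d)\le\Delta$, then*

$$\int h^2\,\mathbf{1}\left\{|h|>m^C\left(A+(ns^d)^{-1/2}\right)\right\}\le m^C\Delta/n .$$

The proof moves $G$ towards $Q$ under a smooth cutoff. This device is borrowed from Caccioppoli's inequality and from the interior estimates of Nitsche & Schatz (1974) for finite elements.

*Proof.* Property (9), the quantities $\Delta_s$ and the conclusions are invariant under the dilation $x\mapsto x/s$. So we may assume that $s=1$ and $f(X_i)\ge n^{-d}\sqrt\rho\ge n\rho$. Set

$$\bar f=f+\rho,\qquad\bar g=g+\rho,\qquad E(B)=\int_B\frac{(g-f)^2}{\bar f+\bar g}.$$

Note that $E(\mathbb{R}^d)\le4$. We shall prove that, for any union $S$ of $N\ge1$ blocks,

$$E(S)\le\frac Cm\,E(S^+)+m^{C_1}\left(N\left(A^2+\frac1n\right)+\frac{\Delta_1(G,S^+)}{n}\right), \tag{14}$$

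where $C_1$ is a constant, and that, for any single block $B$,

$$\sup_Bh^2\le m^C\left(E(B)+A^2+1/n\right). \tag{15}$$

*Step 1: the perturbation.* Take the indicator of the $R/4$-neighbourhood of $S$ for the maximum norm, and convolve it $m+1$ times with the uniform density on $[-m^{2d+5},m^{2d+5}]^d$. The resulting function $w$ has values in $[0,1]$, equals 1 on $S$, and satisfies the assumption of Lemma 2(c). Its support is at distance at least $R/2$ from the complement of $S^+$.

The measure $G'=G+tw(Q-G)$ is admissible in $\Delta_1(G,S^+)$. Set

$$u=\varphi*(w(Q-G)),\qquad v=\min(u/\bar f,4),\qquad\phi(y)=y-ty^2 .$$

Then $-f\le u\le g$ and $-1\le v\le4$, and $\phi$ is increasing on $[-1,4]$. At each $X_i$ we have $u/f\ge v-1/n$, so $\log(1+tu/f)\ge t\phi(v)-2t/n$. Outside $S^+$, the supremum and the integral of $|u|$ are at most $\rho^2$. Summing over the cells $I$ of $S^+$, we get

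$$\sum_{I\subset S^+}J_I\le\frac{\Delta_1(G,S^+)}{nt}+\frac3n,\qquad J_I=\int_I\phi(v)\,d\mathbb{P}_n-\int_Iu. \tag{16}$$

*Step 2: the deterministic part of $J_I$.* Fix a cell $I$ and set

$$D=\sup_I|g-f|+\rho^2,\qquad M=\sup_I(\bar f+\bar g),\qquad E_I^*=m^{-d}D^2/M .$$

We have $D\le M$. By Lemma 2, $\bar f+\bar g\ge M/2$ and $|u-w(g-f)|\le tD$ on $I$. In particular, at each point of $I$, either $\bar f\ge M/6$ or $g-f\ge M/6$. In both cases $|v|\le24D/M$. We claim that, on $I$,

$$\bar gv-u\ge w\,\frac{(g-f)^2}{\bar f+\bar g}-Ct\,\frac{D^2}{M}. \tag{17}$$

If $u>4\bar f$, then $g>f$ and the left side is at least $3\bar g$, so (17) holds. Otherwise the left side equals $(g-f)u/\bar f$, and we know that $(g-f)u\ge w(g-f)^2-tD^2$. There are three cases.

- If $\bar f\ge M/6$, then (17) follows directly.
- If $g-f\ge M/6$ and $u\ge0$, it follows after replacing the denominator $\bar f$ by $\bar f+\bar g$.
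- If $g-f\ge M/6$ and $u<0$, then $w\le6t$. Lemma 2(b) and (c), applied to $G$, give $-u\le\varphi*(wG)\le8t\bar f$. So the left side of (17) is at least $-8tD\ge-48tD^2/M$, while the first term on the right is at most $12tD^2/M$.

This proves (17). Since $\bar gv^2\le CD^2/M$, we obtain

$$\int_I\big(\bar g\,\phi(v)-u\big)\ge\mathbf{1}_{\{I\subset S\}}E(I)-CtE_I^*. \tag{18}$$

*Step 3: the stochastic part of $J_I$.* Let $\nu$ be the measure with density $\bar g$, and let $\zeta=A+2\sqrt{m^{d+1}/n}$. For a set $B=I\cap\{q>0\}$ as in (9), the triangle inequality in $\mathbb{L}_2(B)$ gives $|\sqrt{\mathbb{P}_n(B)}-\sqrt{\nu(B)}|\le\zeta$. Hence

$$|\mathbb{P}_n(B)-\nu(B)|\le\zeta\left(2\sqrt{Mm^{-d}}+\zeta\right).$$

By Lemma 2(a), there are polynomials $q_1$ and $q_2$ within $\rho^5$ of $u$ and $\bar f$ on $I$. In particular $q_2\ge\rho/2$ on $I$. Let $\tilde v$ be $q_1/q_2$ truncated to the interval $[\inf_Iv,\sup_Iv]$. Then $|\tilde v-v|\le C\rho^3$ and $|\phi(\tilde v)|\le CD/M$. All upper level sets of $\phi(\tilde v)$ in $I$ have the form $I\cap\{q>0\}$. Integrating over the levels,

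$$\left|\int_I\phi(v)\,d(\mathbb{P}_n-\nu)\right|\le C\left(\zeta\sqrt{E_I^*}+\zeta^2+\rho^3\right)\le tE_I^*+C\zeta^2/t. \tag{19}$$

*Step 4: proof of (14) and (15).* Expansion in Legendre polynomials shows that $\sup_Iq^2\le(m+1)^{2d}m^d\int_Iq^2$ when $q$ has degree at most $m$. With Lemma 2(a), applied to $g-f$, this gives

$$E_I^*\le Cm^{2d}\left(E(I)+\rho^3\right). \tag{20}$$

By (18), (19), (20) and the value of $t$,

$$J_I\ge\mathbf{1}_{\{I\subset S\}}E(I)-\frac Cm\,E(I)-C\zeta^2/t .$$

The set $S^+$ contains at most $N(3Rm)^d$ cells, so (16) gives (14). On $I$ we also have $(\sqrt{\bar f}-\sqrt{\bar g})^2\le2m^dE_I^*$ and $|h|\le|\sqrt{\bar f}-\sqrt{\bar g}|+\sqrt\rho+A$. So (20) gives (15).

*Step 5: conclusion.* For (i), apply (14) to single blocks and take the supremum. The term $CE(S^+)/m$ is absorbed by the left side, because $S^+$ has $3^d$ blocks. Thus $E(B)\le m^C(A^2+\Delta/n)$ for every block $B$, and (15) gives (i).

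For (ii), let $\tau=4m^{C_1}(A^2+1/n)$, and let $S$ be the union of the blocks with $E(B)>\tau$. Their number $N$ is finite. By (15), $|h|\le m^C(A+n^{-1/2})$ outside $S$, so we may assume $N\ge1$. We have $N\tau\le E(S)$ and

$$E(S^+)\le E(S)+3^dN\tau\le(1+3^d)E(S).$$

So (14) yields $E(S)\le E(S)/2+m^{C_1}\Delta/n$. By (15) again, $\int_Sh^2\le m^CE(S)\le m^C\Delta/n$. $\square$

We now show that Proposition 2 applies to posterior draws.

**Proposition 3.** *With high posterior probability, $f=\varphi_\sigma*P$ has the following properties.*

*(i) $\min_if(X_i)\ge2\sqrt\rho$.*

*(ii) If $1/n\le\sigma\le1$, then $\|\sqrt f-\sqrt{f_0}\|_\infty\le m^C\left(\sigma^\beta+(n\sigma^d)^{-1/2}\right)$.*

*(iii) For all $s$ with $2/n\le s\le\min(\sigma,1)$, writing $f=\varphi_s*G$, we have $\Delta_s(G,\mathbb{R}^d)\le m^Cs^{-d}$.*

*Proof.* We work on $\Omega_n$.

(i) Given $\sigma$ and any subsample, the Pólya urn formula bounds the predictive density below by the left side of (8). By the chain rule,

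$$\int\prod_if(X_i)\,d\Pi\ge\pi([1/2,1])\,e^{-n\sqrt m}.$$

Since $f\le\sigma^{-d}$, the posterior probability of $\{\sigma^d>e^{2\sqrt m}\}$ is at most $Ce^{-n\sqrt m}$. For the other values of $\sigma$, Bayes' formula and (8) give

$$\int\frac{1}{f(X_i)}\,d\Pi(f\,|X,\sigma)=\left(\int f(X_i)\,d\Pi\big(f\,|(X_j)_{j\ne i},\sigma\big)\right)^{-1}\le e^{3\sqrt m}.$$

Markov's inequality and a union bound over $i$ prove (i).

(ii) Give $(G,\sigma)$ the law proportional to $e^{\ell(\varphi_\sigma*G)}\,d\Gamma(G)\,d\pi(\sigma)$. With $P=G/|G|$, this weight factorizes as $|G|^ne^{-n|G|}\prod_if(X_i)$. So $(P,\sigma)$ has the posterior law, and $|G|$ is a gamma variable with shape $n+\alpha$ and rate $n+1$. With probability tending to 1, we therefore have $\big||G|-1\big|\le m/\sqrt n$ and, by (i), $\min_i\varphi_\sigma*G(X_i)\ge\sqrt\rho$.

Fix $\sigma\in[1/n,1]$ and a union $B$ of $\sigma$-cells, $N$ of which are central. Given $\sigma$ and $G_{B^c}$, the restriction $G_B$ has density $e^\ell/Z_B$ with respect to its prior law, where $Z_B$ is the integral in (11). So $e^\ell\ge\rho Z_B$ with conditional probability at least $1-\rho$. On the events above, every competitor $G'$ in $\Delta_\sigma(G,B)$ satisfies (10). Then (11) gives

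$$\Delta_\sigma(G,B)\le m+m^C(N+1).$$

We apply this to the union of all non-central cells, and to each set $S^+$ that contains a central cell, where $S$ is a single block. There are at most $n^C$ such sets, and $N\le m^C$ for each. Since $n^C\rho\to0$, we obtain $\Delta_\sigma(G,S^+)\le m^C$ for all blocks $S$ simultaneously. Proposition 2(i) and Lemma 4 give the claimed bound for $|G|f$. The bound for $f$ follows, because $f_0\le e^L$ and $\big||G|-1\big|\le m/\sqrt n$.

(iii) The posterior probability of $\{e^{\ell(f)}<\rho\int e^\ell d\Pi\}$ is at most $\rho$. Outside this set, (i) and (12) give the claim for all $s$ at once. $\square$

We can now prove Theorem 4. It is enough to consider an arbitrary sequence of true densities in $\Sigma(\beta,L)$. Set

$$s_1=n^{-1/(2\beta+d)},\qquad s_2=n^{-1/(2\beta+2d)},\qquad h=\sqrt f-\sqrt{f_0}.$$

Lemmas 4 and 5, with $s=s_1$, give $(A_5)$ with $U_n=m^Cs_1^{-d}$. By Proposition 1, $\sigma\ge m^{-C}s_1$ with high posterior probability. Assume that this bound and the conclusions of Proposition 3 hold. We claim that, for some $\lambda=m^C$ and all $s\in[s_1,2s_2]$,

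$$\|h\|_\infty\le\lambda\left(s^\beta+\frac{s^{-d}}{\sqrt n}\right),\qquad\int h^2\,\mathbf{1}\{|h|>\lambda s^\beta\}\le\frac{\lambda s^{-d}}{n}. \tag{21}$$

If $\sigma\le s$, then $(n\sigma^d)^{-1/2}\le m^Cs_1^\beta$, and Proposition 3(ii) gives $\|h\|_\infty\le\lambda s^\beta$. Both inequalities follow. If $\sigma>s$, we regard $f$ as an element of $\mathcal{M}_s$. By Proposition 3 and Lemma 4, Proposition 2 applies with $\Delta=m^Cs^{-d}$ and $A\le m^Cs^\beta$. Since $(ns^d)^{-1/2}\le s^\beta$, we obtain (21) again.

Let $J$ be the first integer such that $2^Js_1\ge s_2$. The first inequality of (21) gives $\|h\|_\infty\le2\lambda(2^Js_1)^\beta$. So $f$ is bounded by a constant, and $\|f-f_0\|_\infty\le m^Cs_2^\beta$. This is the case $r=\infty$.

Let $2\le r<\infty$ and $h^\sharp=h\,\mathbf{1}\{|h|>\lambda s_1^\beta\}$. We split the range of $|h^\sharp|$ into the intervals $(\lambda s^\beta,\lambda(2s)^\beta]$ with $s=2^js_1$ and $0\le j<J$, and a last interval $(\lambda s^\beta,2\lambda s^\beta]$ with $s=2^Js_1$. By (21),

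$$\|h^\sharp\|_r^r\le m^C\sum_{j=0}^J\frac{(2^js_1)^{\beta(r-2)-d}}{n}\le m^C\max\left(s_1^{\beta r},\,s_2^{\beta r+d}\right)=m^Cn^{-r\kappa(\beta,r)}.$$

Moreover,

$$|f-f_0|\le\lambda s_1^\beta\left(\sqrt f+\sqrt{f_0}\right)+C|h^\sharp| .$$

The square root of a bounded density has bounded $\mathbb{L}_r$-norm for $r\ge2$. This proves the theorem for $2\le r<\infty$.

Finally, the tail condition gives $\int\sqrt{f_0}\le C$. Therefore

$$\|f-f_0\|_1=2\int(f_0-f)_+\le4\int\sqrt{f_0}\,|h|\le C\lambda s_1^\beta+4\|h^\sharp\|_2\le m^Cs_1^\beta .$$

The case $1<r<2$ follows by interpolation.
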